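\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title[Stationary coagulation with source]{A short construction of stationary solutions to the coagulation equation with source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Lauren\c{c}ot's theorem on the existence and non-existence of integrable stationary solutions to Smoluchowski's coagulation equation with source. When the number of particles is fixed and the intensity of the source is left free, an explicit map preserves the densities lying below a fixed locally integrable function. This replaces the study of the evolution problem and the uniform integrability estimates. It also shows that the monotonicity of the kernel assumed in the original theorem is not needed.
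\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec1}
%%%%%%%%%%%%%%%%

Consider particles which merge in pairs, at a rate $K(x,y)=K(y,x)\ge 0$ depending on their sizes $x$ and $y$, and which are supplied at a rate $S(x)\ge 0$. Their size distribution $f$ obeys Smoluchowski's equation $\partial_t f=\mathcal{C}f+S$, where $\mathcal{C}f := \mathcal{Q}f - f\,\mathcal{L}f$ and
\begin{equation*}
\mathcal{Q}f(x) := \frac12\int_0^x K(y,x-y)f(y)f(x-y)\dd y\,, \qquad \mathcal{L}f(x) := \int_0^\infty K(x,y)f(y)\dd y\,.
\end{equation*}
This note deals with the stationary problem
\begin{equation}
\mathcal{C}\varphi+S=0 \quad\text{in } (0,\infty) \label{stat}
\end{equation}
for measurable symmetric kernels such that
\begin{equation}
k_1\left(x^\lambda+y^\lambda\right)\le K(x,y)\le k_2\left(x^\lambda+y^\lambda\right)\,, \qquad (x,y)\in(0,\infty)^2\,, \label{hypK}
\end{equation}
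with $\lambda\ge 0$ and $0<k_1\le k_2$. Kernels comparable to $x^{\gamma+\alpha}y^{-\alpha}+x^{-\alpha}y^{\gamma+\alpha}$ reduce to this case, with $\lambda=|\gamma+2\alpha|$, when $\varphi$ is multiplied by a power of $x$, see \cite[Section~1]{Lau}.

Stationary solutions for bounded kernels go back to Dubovskii \cite[Chapter~8]{Dub}. Ferreira, Lukkarinen, Nota, and Vel\'azquez \cite{FLNV} proved that, for continuous kernels and non-zero sources with compact support in $(0,\infty)$, measure-valued stationary solutions exist exactly when $\lambda<1$. They extended this result to multicomponent systems in \cite{FLNV2}. Lauren\c{c}ot \cite{Lau} obtained the same dichotomy for integrable solutions and integrable sources with arbitrary support, assuming for the existence part that
\begin{equation}
K(x-y,y)\le K(x,y)\,, \qquad 0<y<x\,. \label{monK}
\end{equation}
Both \cite{FLNV} and \cite{Lau} find approximate solutions as fixed points of a semi-flow. In \cite{Lau} this calls for the well-posedness and weak continuity of an evolution problem with efflux, five lemmas on the propagation of moments, and a uniform integrability estimate based on the de la Vall\'ee-Poussin theorem and \eqref{monK}. Our aim is to prove the theorem of \cite{Lau} without these ingredients.

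\bigskip

We keep the notation of \cite{Lau}. Thus $X_m:=L^1((0,\infty),x^m\mathrm{d}x)$ and $X_{0,m}:=X_0\cap X_m$ for $m\in\mathbb{R}$, a superscript $+$ indicates the positive cone, and $M_m(f):=\int_0^\infty x^mf(x)\dd x$. Relations between functions are understood almost everywhere. For $f\in X_{0,\lambda}^+$, Fubini's theorem and \eqref{hypK} give
\begin{equation}
k_1M_0(f)M_\lambda(f)\le M_0(\mathcal{Q}f)=\frac12 M_0(f\,\mathcal{L}f)\le k_2M_0(f)M_\lambda(f)\,, \label{number}
\end{equation}
so that $\mathcal{C}f\in X_0$. For $\vartheta\in L^\infty(0,\infty)$, they also give
\begin{equation}
\int_0^\infty \vartheta(x)\,\mathcal{C}f(x)\dd x=\frac12\int_0^\infty\!\!\int_0^\infty\chi_\vartheta(x,y)K(x,y)f(x)f(y)\dd y\dd x\,, \label{weak}
\end{equation}
where $\chi_\vartheta(x,y):=\vartheta(x+y)-\vartheta(x)-\vartheta(y)$.

\begin{definition}\label{def1}
Given $S\in X_0^+$, a stationary solution is a function $\varphi\in X_{0,\lambda}^+$ which satisfies \eqref{stat} almost everywhere.
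\end{definition}

By \eqref{weak}, this is equivalent to the weak formulation in \cite[Definition~1.1]{Lau}.

\begin{theorem}\label{thm1}
Let $\lambda\ge 0$, let $K$ satisfy \eqref{hypK}, and let $S\in X_0^+$.
\begin{itemize}
\item[(a)] Suppose that $\lambda\in[0,1)$, $S\not\equiv 0$, and $S\in X_m$ for all $m\in(0,1)$. Then a stationary solution exists. Every stationary solution $\varphi$ satisfies
\begin{equation*}
\varphi\in X_\mu \;\text{ for }\; 0\le\mu<\frac{1+\lambda}{2}\,, \qquad \varphi\notin X_{(1+\lambda)/2}\,,
\end{equation*}
and belongs to $X_m$ for each $m<0$ such that $S\in X_m$.
\item[(b)] Suppose that $\lambda\ge 1$. If $\varphi$ is a stationary solution, then $\varphi\equiv 0$ and $S\equiv 0$.
\end{itemize}
\end{theorem}

\begin{remark}
This is \cite[Theorem~1.2]{Lau} with the assumption \eqref{monK} removed. The condition $S\not\equiv 0$ in~(a) is implicit there and is imposed in \cite[Section~3]{Lau}. It is necessary, since for $S\equiv 0$ the only stationary solution is $\varphi\equiv 0$, by \eqref{number}.
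\end{remark}

Since $\mathcal{C}$ is quadratic, it is enough to solve $\mathcal{C}\psi+cS=0$ for some $c>0$, and then to set $\varphi=\psi/\sqrt{c}$. We use this freedom to impose $M_0(\psi)=1$. With this normalisation, the source and gain terms are both controlled by the loss rate $\mathcal{L}\psi$, which leads to the inequality $\psi\le b(S+\psi*\psi)$ for a constant $b$. The corresponding Volterra equation $h=b(S+h*h)$ has a locally integrable solution however large $b$ is. The constraint $\psi\le h$ then provides both an invariant set and local weak compactness, and only a bound on the tail of $\psi$ remains to be found.

Several of the tools have been used before. The scaling invariance is noted in \cite[Section~2.1]{FLNV}. Majorants solving a convolution equation were used for the evolution problem by Dubovskii and Stewart \cite{DS}, and fixing the number of particles is familiar from constant-number simulations \cite{SM}. Proposition~\ref{prTail} is akin to the flux estimates of \cite{FLNV} and to estimates from the theory of gelation \cite{EMP}. Propositions~\ref{prFlux} and~\ref{prSmall} condense arguments of \cite{Lau}, the first of which originates in \cite{Dub}. The contribution of this note is the construction in Section~\ref{sec3}.

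Section~\ref{sec2} contains three consequences of \eqref{weak}. In Section~\ref{sec3} we solve the normalised problem on a bounded interval. Parts~(a) and~(b) of Theorem~\ref{thm1} are deduced in Sections~\ref{sec4} and~\ref{sec5}. No result on coagulation equations is assumed.

%%%%%%%%%%%%%%%%
\section{Properties of stationary solutions}\label{sec2}
%%%%%%%%%%%%%%%%

In this section $\lambda\ge 0$ and $S\in X_0^+$. For $A>0$, the function $\vartheta_A(x):=\min\{x,A\}$ is subadditive and non-decreasing, whence
\begin{equation}
0\le-\chi_{\vartheta_A}(x,y)\le\min\{x,y\}\,. \label{chi}
\end{equation}
Moreover, $-\chi_{\vartheta_A}(x,y)$ equals $0$ if $x+y\le A$, and equals $A$ if $x,y\ge A$.

The tail bound is stated for an inequality, so that it also covers the approximate solutions.

\begin{proposition}\label{prTail}
Let $m\in(0,1)$ and $0\le\mu<(m+\lambda)/2$, and suppose that $S\in X_m$. There is a constant $C$, depending only on $\lambda$, $k_1$, $m$, $\mu$, and $S$, such that
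\begin{equation*}
M_\mu(\psi)\le M_0(\psi)+C\sqrt{c}
\end{equation*}
whenever $\psi\in X_{0,\lambda}^+$ and $c\ge 0$ satisfy $\mathcal{C}\psi+cS\ge 0$ in $(0,\infty)$.
\end{proposition}

\begin{proof}
Set $N(A):=\int_A^\infty\psi(x)\dd x$. We apply \eqref{weak} with $\vartheta_A$. By \eqref{chi}, we may keep only the region $x,y\ge A$, where $K\ge 2k_1A^\lambda$. Since $\vartheta_A(x)\le A^{1-m}x^m$, we get
\begin{equation*}
k_1A^{1+\lambda}N(A)^2\le-\int_0^\infty\vartheta_A\,\mathcal{C}\psi\dd x\le c\int_0^\infty\vartheta_AS\dd x\le cA^{1-m}M_m(S)\,.
\end{equation*}
Thus $N(A)\le\sqrt{cM_m(S)/k_1}\,A^{-(m+\lambda)/2}$, and we insert this bound in
\begin{equation*}
M_\mu(\psi)\le M_0(\psi)+\mu\int_1^\infty A^{\mu-1}N(A)\dd A\,. \qedhere
\end{equation*}
\end{proof}

The same test function shows that a non-zero solution cannot have too light a tail.

\begin{proposition}\label{prFlux}
If $\varphi$ is a stationary solution and
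\begin{equation}
\int_0^\infty\!\!\int_x^\infty xy^\lambda\varphi(x)\varphi(y)\dd y\dd x<\infty\,, \label{light}
\end{equation}
then $S\equiv 0$ and $\varphi\equiv 0$.
\end{proposition}

\begin{proof}
By \eqref{weak} and symmetry,
\begin{equation*}
\int_0^\infty\vartheta_AS\dd x=-\int_0^\infty\!\!\int_x^\infty\chi_{\vartheta_A}(x,y)K(x,y)\varphi(x)\varphi(y)\dd y\dd x\,.
\end{equation*}
For $x\le y$, the function $|\chi_{\vartheta_A}|K$ is at most $2k_2xy^\lambda$, and it vanishes once $A\ge x+y$. As $A\to\infty$, the right-hand side therefore tends to zero by dominated convergence, while the left-hand side increases to $M_1(S)$. Hence $S\equiv 0$. Integrating \eqref{stat} and using \eqref{number} then gives $M_0(\varphi)M_\lambda(\varphi)=0$, that is, $\varphi\equiv 0$.
\end{proof}

We finally consider small sizes.

\begin{proposition}\label{prSmall}
If $S\in X_m$ for some $m<0$, then every stationary solution $\varphi$ belongs to $X_m$.
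\end{proposition}

\begin{proof}
We may suppose that $M_\lambda(\varphi)>0$. For $R>0$, the function $\vartheta(x):=\min\{x^m,R\}$ is non-increasing, so that $-\chi_\vartheta(x,y)\ge\vartheta(x)$. As $K(x,y)\ge k_1y^\lambda$, the identity \eqref{weak} yields
\begin{equation*}
\frac{k_1}{2}M_\lambda(\varphi)\int_0^\infty\vartheta\varphi\dd x\le\int_0^\infty\vartheta S\dd x\le M_m(S)\,.
\end{equation*}
It remains to let $R\to\infty$.
\end{proof}

%%%%%%%%%%%%%%%%
\section{Approximation}\label{sec3}
%%%%%%%%%%%%%%%%

In this section and the next, the assumptions of Theorem~\ref{thm1}~(a) are in force. We fix
\begin{equation}
m\in(\lambda,1)\,, \qquad \mu\in\left(\lambda,\frac{m+\lambda}{2}\right)\,, \qquad b:=\frac{2k_2}{k_1}\,. \label{param}
\end{equation}
Replacing $(\varphi,S)$ by $(r\varphi,r^2S)$ for a suitable $r>0$, we may assume that $M_0(S)=2$. There is then an integer $n_0\ge 1$ such that $s_n:=\int_0^nS(x)\dd x\ge 1$ for $n\ge n_0$.

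\subsection{A majorant}\label{sec3.1}

We write $(f*g)(x):=\int_0^xf(y)g(x-y)\dd y$.

\begin{lemma}\label{lemH}
There is a function $h\ge 0$, integrable on $(0,A)$ for every $A>0$, such that $h=b(S+h*h)$.
\end{lemma}

\begin{proof}
Put $\|f\|:=\int_0^\infty e^{-\beta x}|f(x)|\dd x$, with $\beta>0$ so large that $\|S\|\le 1/(4b^2)$. Define $h_0:=0$ and $h_{j+1}:=b(S+h_j*h_j)$. We have $\|h_{j+1}\|=b(\|S\|+\|h_j\|^2)$, and induction shows that $0\le h_j\le h_{j+1}$ and $\|h_j\|\le 1/(2b)$. By monotone convergence, $h:=\sup_jh_j$ solves the equation and satisfies $\|h\|\le 1/(2b)$.
\end{proof}

\subsection{Weak compactness}\label{sec3.2}

We use two textbook facts. By the Dunford--Pettis theorem \cite[Theorem~4.30]{Bre}, a bounded, uniformly integrable, and tight subset of $X_0$ is relatively weakly compact. Also, since $X_0$ is separable, its weak topology is metrisable on weakly compact sets \cite[Theorem~V.6.3]{DuSc}.

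\begin{lemma}\label{lemK}
For $R>0$, the set
\begin{equation*}
\mathcal{K}_R:=\left\{\psi\in X_0\ :\ 0\le\psi\le h\,,\ M_0(\psi)=1\,,\ M_\mu(\psi)\le R\right\}\subset X_{0,\lambda}^+
\end{equation*}
is weakly compact in $X_0$, and $\mathcal{C}:\mathcal{K}_R\to X_0$ is continuous for the weak topology of $X_0$ on both sides.
\end{lemma}

\begin{proof}
The set $\mathcal{K}_R$ is convex and, by Fatou's lemma, closed. Hence it is weakly closed. Its elements satisfy $\psi\le h\in L^1(0,A)$ and $\int_A^\infty\psi\dd x\le RA^{-\mu}$ for all $A>0$, so the Dunford--Pettis theorem applies.

Let $\psi_j\rightharpoonup\psi$ in $\mathcal{K}_R$, let $\vartheta\in L^\infty(0,\infty)$, and set $G:=\chi_\vartheta K$. By \eqref{weak}, we have to show that the integral of $G(x,y)\psi_j(x)\psi_j(y)$ converges to that of $G(x,y)\psi(x)\psi(y)$. Outside $(0,A)^2$ we have $K(x,y)\le 2k_2A^{\lambda-\mu}(x^\mu+y^\mu)$. This region thus contributes at most $12k_2R\|\vartheta\|_\infty A^{\lambda-\mu}$ to each integral, and this bound tends to zero as $A\to\infty$. It therefore suffices to treat $(0,A)^2$, where $G$ is bounded. The functions $g_j(x):=\int_0^AG(x,y)\psi_j(y)\dd y$ are uniformly bounded on $(0,A)$ and converge almost everywhere to $g(x):=\int_0^AG(x,y)\psi(y)\dd y$. By dominated convergence and weak convergence,
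\begin{equation*}
\left|\int_0^A(g_j\psi_j-g\psi)\dd x\right|\le\int_0^A|g_j-g|\,h\dd x+\left|\int_0^Ag\,(\psi_j-\psi)\dd x\right|\longrightarrow 0\,. \qedhere
\end{equation*}
\end{proof}

\subsection{The problem on a bounded interval}\label{sec3.3}

The Schauder--Tychonoff theorem \cite[Theorem~V.10.5]{DuSc} states that a continuous map from a non-empty compact convex subset of a Hausdorff locally convex space into itself has a fixed point. We apply it to
\begin{equation*}
\mathcal{Z}_n:=\left\{\psi\in X_0\ :\ 0\le\psi\le h\mathbf{1}_{(0,n)}\,,\ M_0(\psi)=1\right\}\,.
\end{equation*}

\begin{proposition}\label{prN}
For $n\ge n_0$, there are $\psi_n\in\mathcal{Z}_n$ and $c_n\in[0,2k_2M_\lambda(\psi_n)]$ such that
\begin{equation}
\mathcal{C}\psi_n+c_nS=0\quad\text{in }(0,n)\,. \label{statn}
\end{equation}
\end{proposition}

\begin{proof}
The set $\mathcal{Z}_n$ is a closed convex subset of $\mathcal{K}_{n^\mu}$, hence weakly compact. It contains $S\mathbf{1}_{(0,n)}/s_n$, because $S\le h$ and $s_n\ge 1$. With $\tau:=1/(2k_2n^\lambda)$, define for $\psi\in\mathcal{Z}_n$
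\begin{equation*}
c(\psi):=-\frac{1}{s_n}\int_0^n\mathcal{C}\psi\dd x\,, \qquad T\psi:=\psi+\tau\big(\mathcal{C}\psi+c(\psi)S\big)\mathbf{1}_{(0,n)}\,.
\end{equation*}
The map $T$ is weakly continuous by Lemma~\ref{lemK}, and the choice of $c(\psi)$ ensures that $M_0(T\psi)=1$. Since $s_nc(\psi)=M_0(\psi\,\mathcal{L}\psi)-\int_0^n\mathcal{Q}\psi\dd x$, we deduce from \eqref{number} that
\begin{equation}
0\le c(\psi)\le 2k_2M_\lambda(\psi)\,. \label{cbound}
\end{equation}

Let us check that $0\le T\psi\le h$ on $(0,n)$. For $x\in(0,n)$, the bounds \eqref{hypK} and the definition of $\mathcal{Z}_n$ give
\begin{equation*}
\mathcal{Q}\psi(x)\le k_2x^\lambda(h*h)(x)\,, \qquad k_1\big(x^\lambda+M_\lambda(\psi)\big)\le\mathcal{L}\psi(x)\le\frac1\tau\,.
\end{equation*}
Together with \eqref{cbound} and Lemma~\ref{lemH}, this yields the key inequality
\begin{equation*}
0\le\mathcal{Q}\psi+c(\psi)S\le 2k_2\big(x^\lambda+M_\lambda(\psi)\big)(h*h+S)=k_1\big(x^\lambda+M_\lambda(\psi)\big)h\le h\,\mathcal{L}\psi\,.
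\end{equation*}
Consequently, on $(0,n)$,
\begin{equation*}
0\le T\psi=(1-\tau\mathcal{L}\psi)\psi+\tau\big(\mathcal{Q}\psi+c(\psi)S\big)\le(1-\tau\mathcal{L}\psi)h+\tau h\,\mathcal{L}\psi=h\,.
\end{equation*}
Thus $T$ maps $\mathcal{Z}_n$ into itself and has a fixed point $\psi_n$, which solves \eqref{statn} with $c_n:=c(\psi_n)$.
\end{proof}

%%%%%%%%%%%%%%%%
\section{Existence}\label{sec4}
%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Theorem~\ref{thm1}~(a)]
Let $(\psi_n,c_n)_{n\ge n_0}$ be given by Proposition~\ref{prN}. On $(n,\infty)$ we have $\mathcal{C}\psi_n=\mathcal{Q}\psi_n\ge 0$, so that $\mathcal{C}\psi_n+c_nS\ge 0$ in $(0,\infty)$. Proposition~\ref{prTail}, with the exponents \eqref{param}, and the inequality $x^\lambda\le 1+x^\mu$ give
\begin{equation*}
M_\mu(\psi_n)\le 1+C\sqrt{c_n}\,, \qquad c_n\le 2k_2M_\lambda(\psi_n)\le 2k_2\big(2+C\sqrt{c_n}\big)\,,
\end{equation*}
with $C$ independent of $n$. Hence $(c_n)$ is bounded and all the $\psi_n$ lie in one set $\mathcal{K}_R$. By Lemma~\ref{lemK}, along a subsequence, $c_n\to c\ge 0$, $\psi_n\rightharpoonup\psi\in\mathcal{K}_R$, and $\mathcal{C}\psi_n\rightharpoonup\mathcal{C}\psi$ in $X_0$. Passing to the limit in \eqref{statn} on each bounded interval, we obtain
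\begin{equation*}
\mathcal{C}\psi+cS=0\quad\text{in }(0,\infty)\,.
\end{equation*}
Integrating this identity and using \eqref{number} and $M_0(\psi)=1$, we find $cM_0(S)\ge k_1M_\lambda(\psi)>0$. Therefore $c>0$, and $\psi/\sqrt{c}$ is a stationary solution.

Now let $\varphi$ be any stationary solution. Proposition~\ref{prTail}, applied with $c=1$ and $m$ close to $1$, shows that all its moments of order in $[0,(1+\lambda)/2)$ are finite. As $\lambda<1$, we have $xy^\lambda\le(xy)^{(1+\lambda)/2}$ for $x\le y$. Thus $\varphi\in X_{(1+\lambda)/2}$ would imply \eqref{light}, and then $S\equiv 0$ by Proposition~\ref{prFlux}, which is excluded. The assertion on moments of negative order is Proposition~\ref{prSmall}.
\end{proof}

%%%%%%%%%%%%%%%%
\section{Non-existence}\label{sec5}
%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Theorem~\ref{thm1}~(b)]
Since $\lambda\ge 1$, we have $\varphi\in X_{0,\lambda}\subset X_1$. The integral in \eqref{light} is then at most $M_1(\varphi)M_\lambda(\varphi)<\infty$, and Proposition~\ref{prFlux} gives $S\equiv 0$ and $\varphi\equiv 0$.
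\end{proof}

%%%%%%%%%%%%%%%%
\begin{thebibliography}{9}

\bibitem{Bre}
{\sc H.~Brezis}, {\em Functional analysis, Sobolev spaces and partial differential equations}, Universitext, Springer, New York, 2011.

\bibitem{Dub}
{\sc P.~B. Dubovskii}, {\em Mathematical theory of coagulation}, vol.~23 of Lecture Notes Series, Seoul National University, Seoul, 1994.

\bibitem{DS}
{\sc P.~B. Dubovskii and I.~W. Stewart}, {\em Existence, uniqueness and mass conservation for the coagulation-fragmentation equation}, Math. Methods Appl. Sci., 19 (1996), pp.~571--591.

\bibitem{DuSc}
{\sc N.~Dunford and J.~T. Schwartz}, {\em Linear operators. Part I: General theory}, Interscience, New York, 1958.

\bibitem{EMP}
{\sc M.~Escobedo, S.~Mischler, and B.~Perthame}, {\em Gelation in coagulation and fragmentation models}, Comm. Math. Phys., 231 (2002), pp.~157--188.

\bibitem{FLNV}
{\sc M.~A. Ferreira, J.~Lukkarinen, A.~Nota, and J.~J.~L. Vel\'azquez}, {\em Stationary non-equilibrium solutions for coagulation systems}, Arch. Ration. Mech. Anal., 240 (2021), pp.~809--875.

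\bibitem{FLNV2}
{\sc M.~A. Ferreira, J.~Lukkarinen, A.~Nota, and J.~J.~L. Vel\'azquez}, {\em Multicomponent coagulation systems: existence and non-existence of stationary non-equilibrium solutions}, arXiv:2103.12763, 2021.

\bibitem{Lau}
{\sc Ph.~Lauren\c{c}ot}, {\em Stationary solutions to Smoluchowski's coagulation equation with source}, North-West. Eur. J. Math., 6 (2020), pp.~139--166. Statements are numbered as in arXiv:2006.15879.

\bibitem{SM}
{\sc M.~Smith and T.~Matsoukas}, {\em Constant-number Monte Carlo simulation of population balances}, Chem. Eng. Sci., 53 (1998), pp.~1777--1786.

\end{thebibliography}

\end{document}
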